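\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\MA{Monge-Amp\`ere }

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\numberwithin{equation}{section}

\title[A short proof of the global $W^{2,1+\eps}$ estimate]{A short proof of the global $W^{2,1+\eps}$ estimate for the Monge-Amp\`ere equation with natural boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Savin and Yu that, for the natural boundary value problem between convex domains in $\R^d$, solutions of $1/\Lambda\le\det(D^2u)\le\Lambda$ belong to $W^{2,1+\eps}$ up to the boundary. The proof needs no sections, covering lemma or prior regularity theory. It gives $\eps=1/(16d\Lambda)$, which is of optimal order in $\Lambda$.
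\end{abstract}

\maketitle

\section{Introduction}
Fix bounded open convex sets $\Omega,\Omega^*\subset\R^d$, a constant $\Lambda\ge1$, and a measurable function $f$ with
\begin{equation}\label{fBound}
\Lambda^{-1}\le f\le\Lambda\quad\text{in $\Omega$.}
\end{equation}
This note concerns the second derivatives of a convex function $u$ that solves, in the sense of Alexandrov,
\begin{equation}\label{BVP}
\begin{cases}\det(D^2u)=f &\text{ in $\Omega$,}\\
\nabla u(\Omega)=\Omega^*.&
\end{cases}
\end{equation}
The problem comes from optimal transport. By Brenier \cite{B}, the optimal map between a probability density $\rho$ on $\Omega$ and a probability density $\rho^*$ on $\Omega^*$ is the gradient of a convex function. If both densities lie between positive constants, this function solves \eqref{BVP} with $f=\rho/\rho^*(\nabla u)$, and \eqref{fBound} holds for some $\Lambda$.

For continuous $f$, interior $W^{2,p}$ estimates for every finite $p$ go back to Caffarelli \cite{C1}. Second derivative estimates at the boundary were proved under smoothness assumptions on the domains by Caffarelli \cite{C3}, Urbas \cite{U} and Chen-Liu-Wang \cite{CLW}. General convex domains are treated by Savin-Yu \cite{SY1} in the plane, and by Collins-Tong \cite{CT} in every dimension for H\"older densities.

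Under \eqref{fBound} alone, $\nabla u$ is H\"older continuous in $\overline\Omega$ by Caffarelli \cite{C2}, but the examples of Wang \cite{W} rule out any $W^{2,p}$ estimate with $p>1$ independent of $\Lambda$. Interior $W^{2,1}$ regularity is due to De Philippis-Figalli \cite{DF1}, and interior $W^{2,1+\eps}$ regularity to De Philippis-Figalli-Savin \cite{DFS} and Schmidt \cite{Sch}. In the plane, Lu-Yan-Yu-Zhou \cite{LYYZ} recently found the sharp interior range $\eps<2/(\Lambda-1)$. The global estimate on arbitrary convex domains was proved by Savin-Yu \cite{SY2}, with an unspecified $\eps=\eps(d,\Lambda)$; see also \cite{CLW2}.

Our purpose is to give a short proof of the theorem in \cite{SY2}, in the following explicit form.

\begin{thm}\label{Result}
Let $\Omega,\Omega^*\subset\R^d$ be bounded convex domains, and let $u$ be an Alexandrov solution of \eqref{BVP} with $f$ as in \eqref{fBound}. Set
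$$\eps=\frac{1}{16\,d\,\Lambda}.$$
Then $u\in W^{2,1+\eps}(\Omega)$ and
$$\int_\Omega|D^2u|^{1+\eps}\le C,$$
where $C$ depends only on $d$, the inner and outer radii of $\Omega$, and the outer radius of $\Omega^*$.
\end{thm}

The order $1/\Lambda$ is the best possible for each $d\ge2$. Indeed, for $\Lambda>1$, \cite[Theorem 1.2]{LYYZ} provides a strictly convex function in $C^1(\R^2)$ that satisfies \eqref{fBound}, equals $|x|^2/2$ outside $(0,1)^2$, and whose Hessian is not in $L^{1+2/(\Lambda-1)}((0,1)^2)$. After adding $\frac12(x_3^2+\dots+x_d^2)$, it solves \eqref{BVP} with $\Omega=\Omega^*=(-1,2)^d$.

The proof in \cite{SY2} works in centered sections that may cross $\partial\Omega$. It relies on John's lemma, the engulfing property, a covering lemma for sections, the strict convexity from \cite{C2}, and an approximation by $C^2$ solutions. We use none of these. Instead we fix a direction $e$ and a level $\lambda$, and take the smallest function $w\ge u$ with $w_{ee}\le\lambda$. A computation in one variable shows that the mass of $u_{ee}$ above the level $2\lambda$ is controlled by $\lambda|\{w>u\}\cap\Omega|$. The main point is that $w$ is convex in all the variables. We can therefore slide multiples of $w$ under $u$, and the contact points show that $u_{ee}\ge c\lambda$ on a fixed portion of $\{w>u\}\cap\Omega$. Together these two facts give higher integrability.

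Several ingredients have precedents. Mooney \cite{M} removed the covering argument from the Krylov-Safonov theory by sliding paraboloids tangent to an envelope, and our argument is in that spirit. The \MA measure of the convex envelope of a difference of convex functions was estimated by De Philippis-Figalli \cite[Lemma 3.1]{DF2}, in their work on stability. An envelope in one variable, credited there to Sz\'ekelyhidi, is applied in \cite{LYYZ} to the partial Legendre transform. In that paper it is combined with a two-dimensional integration by parts and a Harnack inequality for adjoint solutions. Finally, reducing the theorem to an inequality between level sets of the Hessian is the strategy of \cite{DF1,DFS,SY2}, and our last step is the usual proof of Gehring's lemma \cite{Ge}.

Section 2 fixes notation and recalls the facts on convex functions that we need. The envelope $w$ is constructed in Section 3, the two estimates on $\{w>u\}$ are proved in Section 4, and Section 5 combines them.

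\section{Preliminaries}
We assume $d\ge2$, since for $d=1$ the equation reads $u''=f$.

\subsection{The \MA measure.}
For a convex function $v$ with subdifferential $\partial v$, the formula $\mu_v(A)=|\partial v(A)|$ defines a Borel measure. For convex $v_1,v_2:\R^d\to\R$ one has
\begin{equation}\label{Sum}
\mu_{v_1}\le\mu_{v_1+v_2}.
\end{equation}
For smooth functions this is the monotonicity of the determinant on nonnegative matrices, and the general case follows by mollification. Both facts can be found in \cite[Chapter 2]{F}.

The equation in \eqref{BVP} means that $\mu_u=f\,dx$ in $\Omega$. From the boundary condition we need only that $\partial u(\Omega)$ is a subset of full measure of $\overline{\Omega^*}$.

\subsection{The solution on the whole space.}
As in \cite{C2,SY2}, we extend $u$ to $\R^d$ as the supremum of its supporting planes at points of $\Omega$. The slopes of these planes lie in the compact convex set $\overline{\Omega^*}$. Hence the extension is convex and Lipschitz, and $\partial u(\R^d)\subset\overline{\Omega^*}$. It follows that $\mu_u(\R^d)\le|\overline{\Omega^*}|=\mu_u(\Omega)$, and so
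\begin{equation}\label{Global}
\mu:=\mu_u=f\chi_\Omega\,dx\quad\text{in $\R^d$.}
\end{equation}
The slopes are also dense in $\overline{\Omega^*}$, and the planes have bounded values at the origin. Thus $u(x)\ge\sup_{q\in\Omega^*}q\cdot x-C$ for some constant $C$. Since $\Omega^*$ is open,
\begin{equation}\label{Coercive}
u(x)-p\cdot x\to+\infty\quad\text{as $|x|\to\infty$, for every $p\in\Omega^*$.}
\end{equation}

\subsection{Second derivatives in one direction.}
Fix a unit vector $e$. We choose coordinates $x=(z,t)\in\R^{d-1}\times\R$ in which $e=(0,1)$ and $B_r(0)\subset\Omega$, where $r$ is the inner radius of $\Omega$. We write $A_z=\{t:(z,t)\in A\}$ for the slices of a set $A$, $\Omega'$ for the projection of $\Omega$ to $\R^{d-1}$, and $L$ for the diameter of $\Omega^*$.

The second derivative of the convex function $u(z,\cdot)$ is a nonnegative measure $\nu_z$ on $\R$. The slopes of $u(z,\cdot)$ lie in an interval of length $L$, so
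\begin{equation}\label{Mass}
\nu_z(\R)\le L.
\end{equation}
By Fubini's theorem, the distributional derivative $u_{ee}$ is the measure $\nu(A)=\int\nu_z(A_z)\,dz$. Let $\nu=g\,dx+\sigma$ be its Lebesgue decomposition, with $\sigma$ singular. Alexandrov's theorem \cite[Section 6.4]{EG} says that a convex function has a second order Taylor expansion at almost every point, with Hessian equal to the density of the absolutely continuous part of its distributional Hessian. In particular,
\begin{equation}\label{Alexandrov}
g(x)=\lim_{h\to0}\frac{u(x+he)+u(x-he)-2u(x)}{h^2}\quad\text{for a.e. $x$.}
\end{equation}
The distribution function of $g$ is denoted by
$$m(s)=|\{x\in\Omega: g(x)\ge s\}|.$$
By \eqref{Mass}, it satisfies
\begin{equation}\label{L1}
\int_0^\infty m(s)\,ds=\int_\Omega g\le\nu(\Omega)\le L|\Omega'|.
\end{equation}

\section{The envelope of the solution}
Throughout this section and the next, $\lambda>0$ is fixed.

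\begin{defi}
The \textit{envelope of $u$ at level $\lambda$} is the function $w:\R^d\to\R$ such that, for each $z$, the function $t\mapsto w(z,t)-\frac\lambda2t^2$ is the least concave majorant on $\R$ of $t\mapsto u(z,t)-\frac\lambda2t^2$. We set
$$E=\{x\in\R^d: w(x)>u(x)\}.$$
\end{defi}

The majorant is finite because $u$ is Lipschitz. The following properties of $w$ use only that $u$ is convex and Lipschitz.

\begin{lem}\label{Envelope}
The envelope satisfies the following.
\begin{enumerate}
\item The function $w$ is convex in $\R^d$, and $w-u$ is nonnegative and bounded. In particular, $E$ is open.
\item If $x\in E$, then $w(x+he)+w(x-he)-2w(x)=\lambda h^2$ for all small $h$.
\item If $(z,a)\notin E$ and $I$ is an open interval with endpoint $a$, then $\nu_z(I)\le2\lambda|I|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The least concave majorant of a function $F$, evaluated at $t$, is the supremum of $\sum\alpha_iF(t+h_i)$ over finite families with $\alpha_i\ge0$, $\sum\alpha_i=1$ and $\sum\alpha_ih_i=0$. For such a family, $\sum\alpha_i(t+h_i)^2=t^2+\sum\alpha_ih_i^2$. Therefore
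$$w(x)=\sup\sum\alpha_i\Big(u(x+h_ie)-\frac\lambda2h_i^2\Big),$$
where the admissible families do not depend on $x$. So $w$ is a supremum of convex functions. If $M$ is the Lipschitz constant of $u$, each bracket is at most $u(x)+M^2/(2\lambda)$. Hence $u\le w\le u+M^2/(2\lambda)$.

(2) Near a point where it lies strictly above a continuous function, the least concave majorant is affine. Otherwise we could lower it by replacing a short arc with its chord.

(3) The concave function $w(z,t)-\frac\lambda2t^2$ has a supporting line at $t=a$. Since $u\le w$ with equality at $(z,a)$, it follows that a parabola with second derivative $\lambda$ touches $u(z,\cdot)$ from above at $a$ and stays above it on $\R$. Let $\phi$ be $u(z,\cdot)$ minus one of its supporting lines at $a$. This line must be tangent to the parabola, so
$$0\le\phi(t)\le\frac\lambda2(t-a)^2\quad\text{for all $t\in\R$.}$$
If $I=(a,a+h)$, the convexity of $\phi$ gives
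$$\nu_z(I)=\phi'_-(a+h)-\phi'_+(a)\le\frac{\phi(a+2h)-\phi(a+h)}{h}\le2\lambda h.$$
The case $I=(a-h,a)$ is symmetric.
\end{proof}

\section{Estimates on the set $E$}
We first show that the measure of $E\cap\Omega$ controls the large values of $u_{ee}$. This is the only place where the shape of $\Omega$ matters.

\begin{lem}\label{Chords}
With $C_0=\frac{d-1}{4r}L^2|\Omega'|$, we have
$$\sigma(\Omega)+\int_\Omega(g-2\lambda)_+\le2\lambda|E\cap\Omega|+\frac{C_0}{\lambda}.$$
\end{lem}

\begin{proof}
Let $A\subset\Omega$ be the union of $\Omega\cap\{g\ge2\lambda\}$ and a Borel null set that carries $\sigma$ in $\Omega$. The left-hand side is then $\nu(A)-2\lambda|A|$. We estimate $\nu(A)$ along the chords $\Omega_z$, which are open intervals.

\textit{Step 1: Long chords.}
Suppose $|\Omega_z|\ge L/(2\lambda)$. Let $O$ be any open set with $A_z\cup(E\cap\Omega)_z\subset O\subset\Omega_z$. Each component $I$ of $O$ satisfies $\nu_z(I)\le2\lambda|I|$. Indeed, if $I=\Omega_z$ this follows from \eqref{Mass}. If not, one endpoint of $I$ lies in $\Omega_z\setminus O$, hence outside $E_z$, and Lemma \ref{Envelope}(3) applies. Summing over the components and taking the infimum over $O$, we get
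$$\nu_z(A_z)\le2\lambda|A_z|+2\lambda|(E\cap\Omega)_z|.$$

\textit{Step 2: Short chords.}
Put $\tau=L/(4\lambda r)$. The function $z\mapsto|\Omega_z|$ is concave on $\Omega'$ and is at least $2r$ at the origin. If $\tau<1$, it is therefore at least $2r\tau=L/(2\lambda)$ on $(1-\tau)\Omega'$. So the points of $\Omega'$ not covered by Step 1 form a set of measure at most $(d-1)\tau|\Omega'|$. This bound is trivially true for $\tau\ge1$ as well. At these points we use $\nu_z(A_z)\le L$.

Integrating in $z$ gives $\nu(A)\le2\lambda|A|+2\lambda|E\cap\Omega|+C_0/\lambda$.
\end{proof}

In the opposite direction, $u_{ee}$ cannot be much smaller than $\lambda$ on most of $E$, as measured by $\mu$. The proof is an ABP argument in which $w$ takes the place of the paraboloid.

\begin{lem}\label{ABP}
For every $\theta\in(0,1)$,
$$\mu(E\cap\{g<\theta\lambda\})\le d\theta\,\mu(E).$$
\end{lem}

\begin{proof}
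Let $\Gamma$ be the convex envelope of $u-\theta w$ in $\R^d$, that is, the supremum of its affine minorants. It is finite, since $u-\theta w$ differs from the convex function $(1-\theta)u$ by a bounded amount. Define
$$K=E\cap\{\Gamma=u-\theta w\}.$$
Then
\begin{equation}\label{Touch}
\Gamma+\theta w\le u\quad\text{in $\R^d$, with equality on $K$.}
\end{equation}

\textit{Step 1: The Hessian on $K$.}
Take second differences in \eqref{Touch} at a point $x\in K$. By the convexity of $\Gamma$ and Lemma \ref{Envelope}(2),
$$u(x+he)+u(x-he)-2u(x)\ge\theta\lambda h^2\quad\text{for small $h$.}$$
By \eqref{Alexandrov}, $g\ge\theta\lambda$ almost everywhere on $K$.

\textit{Step 2: The slopes attained on $K$.}
Let $p\in\partial u(E)\cap\Omega^*$, and let $\ell$ be an affine function with slope $p$ that supports $u$ at some $x_0\in E$. Consider
$$u-\theta w-(1-\theta)\ell=(1-\theta)(u-\ell)-\theta(w-u).$$
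This function is negative at $x_0$ and nonnegative outside $E$. It tends to $+\infty$ at infinity, by \eqref{Coercive} and the boundedness of $w-u$. So it attains its minimum at some $x_1\in E$. In other words, a plane with slope $(1-\theta)p$ touches $u-\theta w$ from below at $x_1$. Hence $x_1\in K$ and $(1-\theta)p\in\partial\Gamma(x_1)$.

Since $\partial u(E)\subset\overline{\Omega^*}$ and $|\partial\Omega^*|=0$, this proves
$$(1-\theta)^d\mu(E)\le\mu_\Gamma(K).$$

\textit{Step 3: The measure of $K$.}
By \eqref{Touch}, a plane that supports $\Gamma+\theta w$ at a point of $K$ also supports $u$ there. Since $w$ is convex, we may apply \eqref{Sum} to obtain
$$\mu_\Gamma(K)\le\mu_{\Gamma+\theta w}(K)\le\mu(K).$$
Thus $\mu(K)\ge(1-d\theta)\mu(E)$, that is, $\mu(E\setminus K)\le d\theta\,\mu(E)$. As $\mu$ is absolutely continuous, Step 1 completes the proof.
\end{proof}

The bounds on $f$ now allow us to pass from $\mu$ to the Lebesgue measure.

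\begin{cor}\label{Measure}
We have
$$|E\cap\Omega|\le m\Big(\frac{\lambda}{2d\Lambda}\Big)+\Lambda\, m\Big(\frac{\lambda}{2d}\Big).$$
\end{cor}

\begin{proof}
We use \eqref{fBound}, \eqref{Global} and Lemma \ref{ABP} twice. The choice $\theta=\frac1{2d}$ gives
$$\tfrac12\mu(E)\le\mu\big(\{g\ge\tfrac{\lambda}{2d}\}\big)\le\Lambda\, m\big(\tfrac{\lambda}{2d}\big).$$
The choice $\theta=\frac1{2d\Lambda}$ gives
$$\big|E\cap\Omega\cap\{g<\tfrac{\lambda}{2d\Lambda}\}\big|\le\Lambda\,\mu\big(E\cap\{g<\tfrac{\lambda}{2d\Lambda}\}\big)\le\tfrac12\mu(E).$$
The rest of $E\cap\Omega$ has measure at most $m(\frac{\lambda}{2d\Lambda})$.
\end{proof}

\section{Proof of Theorem \ref{Result}}
It remains to integrate the estimates of Section 4 over all levels.

\begin{proof}[Proof of Theorem \ref{Result}]
Set $k=4d\Lambda$, so that $\eps=\frac1{4k}$. Lemma \ref{Chords} and Corollary \ref{Measure}, with $\lambda=s/2$, show that for every $s>0$
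\begin{equation}\label{Level}
\sigma(\Omega)+\int_s^\infty m\le s\,m\Big(\frac sk\Big)+\Lambda s\,m\Big(\frac{s}{4d}\Big)+\frac{2C_0}{s}.
\end{equation}
For $N>1$, let $I_N=\int_0^Ns^\eps m(s)\,ds$, which is finite because $m\le|\Omega|$. We multiply \eqref{Level} by $\eps s^{\eps-1}$ and integrate over $(1,N)$.

By Fubini's theorem and \eqref{L1}, the left-hand side is at least
$$(N^\eps-1)\sigma(\Omega)+\int_1^N(s^\eps-1)m(s)\,ds\ge(N^\eps-1)\sigma(\Omega)+I_N-L|\Omega'|.$$
After a change of variables, the right-hand side is at most
$$\eps\big(k^{1+\eps}+\Lambda(4d)^{1+\eps}\big)I_N+\frac{2\eps C_0}{1-\eps}\le2\eps k^{1+\eps}I_N+C_0.$$
Since $k\le2^k$, we have $2\eps k^{1+\eps}=\frac12k^{1/(4k)}\le\frac12\,2^{1/4}\le\frac34$. Therefore
$$(N^\eps-1)\sigma(\Omega)+\tfrac14I_N\le L|\Omega'|+C_0.$$
Letting $N\to\infty$, we find that $\sigma(\Omega)=0$. Thus $u_{ee}=g$ in $\Omega$ in the sense of distributions, and
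$$\int_\Omega u_{ee}^{1+\eps}=(1+\eps)\int_0^\infty s^\eps m(s)\,ds\le8\big(L|\Omega'|+C_0\big).$$
The right-hand side is bounded in terms of $d$, $r$ and the outer radii of $\Omega$ and $\Omega^*$, uniformly in the unit vector $e$.

Finally, for $i\ne j$ we have $u_{ij}=u_{ee}-\frac12(u_{ii}+u_{jj})$ with $e=(e_i+e_j)/\sqrt2$. So every second derivative of $u$ lies in $L^{1+\eps}(\Omega)$ with the stated bound.
\end{proof}

\end{document}
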